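# Edgeworth expansions of every order for spiked sample eigenvalues, without Cramér's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a simple supercritical eigenvalue of a sample covariance matrix whose dimension is comparable to the sample size $n$. If the underlying i.i.d. entries have $2s$ moments, $s\ge3$, we prove an Edgeworth expansion with uniform error $o(n^{-(s-2)/2})$. No smoothness of the entry law is assumed, so the entries may be random signs. The non-spiked population eigenvalues may be heterogeneous, and all population eigenvectors are arbitrary. We compute the first correction in general, and the second for diagonal covariances and for Gaussian data.

## 1. Results

### 1.1 The model

Let $Z$ be an $n\times p$ matrix of i.i.d. real entries with a fixed law $\nu$ of mean $0$, variance $1$ and cumulants $\kappa_j$. Let $\Sigma=\Sigma_n$ be a covariance matrix with eigenvalues $\sigma_1\ge\dots\ge\sigma_p\ge0$. Fix $k$, and let $\lambda$ be the $k$th largest eigenvalue of $n^{-1}\Sigma^{1/2}Z^\top Z\Sigma^{1/2}$.

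Put $\ell=\sigma_k$, let $v$ be a corresponding unit eigenvector, and set $B=\Sigma-\ell vv^\top$. For $y$ near $\ell$ define
$$R=(y-B)^{-1},\quad Q=BR,\quad \tau_j=\tfrac1n\operatorname{tr}Q^j,\quad \psi(y)=y(1+\tau_1),\quad a=\frac1{\psi'(y)}=\frac1{1-\tau_2}.$$
We assume that, for some $c_0>0$ and all large $n$,
$$p\le n/c_0,\quad \|\Sigma\|\le1/c_0,\quad \operatorname{tr}\Sigma\ge c_0n,\quad \min_{j\ne k}|\sigma_j-\ell|\ge c_0,\quad \psi'(\ell)\ge c_0. \tag{A}$$
The last two conditions say that the spike is simple and supercritical. Put
$$\beta_j=\kappa_j\sum_\alpha v_\alpha^j,\qquad V=2a+\beta_4 .$$
Since $\kappa_4\ge-2$, we have $V\ge2(a-1)$, which is bounded away from zero. With $a$ and $V$ evaluated at $y=\ell$, let
$$\rho=\psi(\ell),\qquad \varsigma=\ell\sqrt V/a,\qquad \Lambda_n=\sqrt n(\lambda-\rho)/\varsigma .$$

### 1.2 Previous results

Asymptotic normality of supercritical eigenvalues is due to Baik, Ben Arous and Péché [5], Paul [12], Bai and Yao [4], and Jiang and Bai [10].

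Yang and Johnstone [19] obtained one Edgeworth term, with error $o(n^{-1/2})$, for Gaussian data with one spike and all other population eigenvalues equal to one; see also Yang [18]. The strongest result I know is that of Wei, Hu and Bai [16]. They obtain one term, with the same error, for finitely many distinct spikes and non-Gaussian entries. They require six moments, a nonzero absolutely continuous component of $\nu$, and non-spiked eigenvalues equal to one. They leave open both heterogeneous non-spiked eigenvalues and the second-order expansion.

In a different model, Xie and Zhang [17] obtained an Edgeworth correction for eigenvector entries without Cramér's condition.

### 1.3 New results

Write $\Phi$ and $\phi$ for the standard normal distribution function and density.

**Theorem 1.** Assume (A), and let $\mathbb E|Z_{11}|^{2s}<\infty$ for an integer $s\ge3$. There are polynomials $P_j=P_{j,n}$ of degree at most $3j-1$ such that
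$$\sup_x\Big|\mathbb P(\Lambda_n\le x)-\Phi(x)-\phi(x)\sum_{j=1}^{s-2}n^{-j/2}P_j(x)\Big|=o\big(n^{-(s-2)/2}\big).$$
Their coefficients are bounded in $n$ and depend on $\nu$ only through its first $2s$ moments.

Define the following functions of $y$:
$$\begin{aligned}
\mu&=\frac1y\Big[a^2(\tau_2+\tau_3)+\frac{a\kappa_4}n\sum_\alpha Q_{\alpha\alpha}(Q+Q^2)_{\alpha\alpha}\Big],\\
\chi&=\frac{\kappa_3}{\sqrt n}\sum_\alpha v_\alpha Q_{\alpha\alpha},\qquad\qquad \Omega=\sum_{\alpha,\alpha'}v_\alpha^3Q_{\alpha\alpha'}v_{\alpha'}^3,\\
\mathcal M&=y\mu+\kappa_4\sum_\alpha v_\alpha^2Q_{\alpha\alpha}+2\chi^2,\\
\mathcal K&=8a^3(1+\tau_3)+12a\beta_4+\beta_6+10\beta_3^2+6\kappa_4^2\Omega .
\end{aligned}$$

**Theorem 2.** In Theorem 1 one may take, with all quantities evaluated at $y=\ell$,
$$P_1(x)=\frac{\mathcal K}{6V^{3/2}}(1-x^2)-\frac{\mathcal M}{\sqrt V}-\frac{4\chi\beta_3}{V}\,x-\frac{a(\tau_2+\tau_3)\beta_4}{\sqrt V}\,x^2 .$$

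For $z$ near $\rho$, let $y=y(z)$ be the solution of $\psi(y)=z$ near $\ell$. Put $g=1/y$ and $g_m=(-\partial_z)^{m-1}g/(m-1)!$, and define
$$\begin{aligned}
\mathcal V&=g^2\Big[2a^4(\tau_2+\tau_3)^2+2a^3(\tau_2+2\tau_3+\tau_4)+\frac{\kappa_4a^2}n\sum_\alpha\big((Q+Q^2)_{\alpha\alpha}\big)^2\Big],\\
\mathcal N&=\mathcal V-2\partial_z\mu+2\kappa_4g\mu+\kappa_4g^2\Big(2a\tau_2+\frac{\kappa_4}n\sum_\alpha (Q_{\alpha\alpha})^2\Big),\\
\mathcal L&=48g_4+\kappa_4(96gg_3+48g_2^2)+24(\kappa_6+10\kappa_3^2+\kappa_4^2)g^2g_2+(\kappa_8+56\kappa_3\kappa_5+8\kappa_4^2)g^4 .
\end{aligned}$$

**Theorem 3.** Assume (A) and $\mathbb EZ_{11}^8<\infty$. Suppose that $v$ is a coordinate vector or that $\nu$ is Gaussian. Put
$$w=\frac{\sqrt n\,(1/\ell-g-\mu/n)}{(g^2V+\mathcal N/n)^{1/2}}.$$
Then, uniformly for real $z$ in a fixed neighbourhood of $\rho$,
$$\mathbb P(\lambda\le z)=\Phi(w)-\phi(w)\Big[\frac{\mathcal K(w^2-1)}{6\sqrt n\,V^{3/2}}+\frac{\mathcal L(w^3-3w)}{24n\,g^4V^2}+\frac{\mathcal K^2(w^5-10w^3+15w)}{72n\,V^3}\Big]+o(n^{-1}).$$

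The case $s=3$ contains the main theorem of [16], with its smoothness and unit-bulk assumptions removed. In their model, $P_1$ is their polynomial except for their term $A(g_{kn})$, which our centring $\rho$ absorbs. With eight moments, Theorem 1 also improves the error of the one-term expansion to $O(n^{-1})$.

If $\nu$ has all moments, Theorem 1 gives a local limit theorem at every polynomial scale. For each $A$, uniformly in $x$ and $h\ge n^{-A}$,
$$\mathbb P(x<\Lambda_n\le x+h)=\Phi(x+h)-\Phi(x)+O(hn^{-1/2}).$$
This holds even for matrices of random signs.

Beyond the cases in Theorems 2 and 3, the $P_j$ are specified through the cumulants of a resolvent entry (Section 7). I do not give closed forms for them.

**Method.** The main step is Proposition 5, which shows that the relevant characteristic function is negligible at all polynomially large frequencies. It uses Weyl differencing, as in Götze [9], followed by a hypercontractive argument from Berkowitz's work on subgraph counts [6]. The new point is to difference along many sparse random sets of entries, after which only a spectral gap is needed. Sections 4 and 5 treat low frequencies for bounded entries, and Section 6 removes the boundedness.

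## 2. Preliminaries

The constants $c,C>0$ do not depend on $n$. A quantity is *negligible* if it is $O(n^{-A})$ for every $A$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability.

### Two auxiliary laws

By Carathéodory's theorem there is a finitely supported law $\tilde\nu$ with the same first $2s$ moments as $\nu$. Choose it as a function of those moments.

Let $N=n^{9/20}$. Let $\nu_n$ be the probability measure proportional to $\nu|_{[-N,N]}+m_+\delta_N+m_-\delta_{-N}$, where
$$m_+-m_-=\int_{|x|>N}\frac xN\,d\nu,\qquad m_++m_-=\int_{|x|>N}\frac{x^2-1}{N^2-1}\,d\nu .$$
The second integrand dominates the modulus of the first, so $m_\pm\ge0$. The law $\nu_n$ has mean $0$ and variance $1$, and
$$d_{TV}(\nu_n,\nu)=o(N^{-2s}),\qquad \int x^j\,d(\nu_n-\nu)=o(N^{j-2s})\quad(j\le2s). \tag{2.1}$$
Since $n^2N^{-2s}\le n^{1-s/2-1/5}$, we may replace $\nu$ by $\nu_n$ when computing $\mathbb P(\lambda\le z)$.

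### The spectral gap

From now on $X$ has $n-O(1)$ rows, $p$ columns and independent entries. In each row, the entries of $\sqrt nX$ have law $\nu_n$ or law $\tilde\nu$.

**Lemma 4.** There are $c_1,C_1>0$ such that w.o.p. $X$ is *good*, in the following sense: $\|X\|\le C_1$, and $XBX^\top$ has no eigenvalue in $[\rho-c_1,\rho+c_1]$ and exactly $k-1$ eigenvalues above this interval.

*Proof.* Let $X^0$ be an independent matrix of random signs divided by $\sqrt n$. We have $\psi'\ge c$ on a fixed neighbourhood of $\ell$ that contains no eigenvalue of $B$. Its image under $\psi$ therefore lies outside the support of the generalized Marchenko–Pastur law [3, Ch. 6]. By the exact separation theorem [2], with probability tending to one, a compact subinterval of this gap contains no eigenvalue of $X^0BX^{0\top}$, and has as many such eigenvalues above it as $B$ has above $\ell$. (Pass to subsequences along which $p/n$, $\ell$ and the spectral distribution of $B$ converge.) Also $\|X^0\|\le C$ w.o.p. So $X^0$ is good with probability tending to one.

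We transfer this to $X$ using [7, Theorem 2.6]. That theorem concerns a sum $M$ of independent centred self-adjoint $m\times m$ matrices, each of norm at most $\varrho$. With probability at least $1-me^{-t}$, the spectra of $M$ and of a Gaussian matrix with the same covariance are within Hausdorff distance
$$C(\sigma_*t^{1/2}+\varrho^{1/3}\sigma^{2/3}t^{2/3}+\varrho t).$$
Here $\sigma^2=\|\mathbb EM^2\|$ and $\sigma_*^2=\sup_{|u|=|u'|=1}\mathbb E|\langle u,Mu'\rangle|^2$.

Apply this to the self-adjoint dilations of $X_h$ and $X_hB^{1/2}$, where $X_h=X^0\cos h+X\sin h$. We have $\sigma=O(1)$, $\sigma_*=O(n^{-1/2})$ and $\varrho=O(n^{-1/20})$. Take $t=\log^2n$ and a polynomially fine net of $h\in[0,\pi/2]$. Then w.o.p. the spectra along the whole path are within $o(1)$ of those at $h=0$. On this event, if $X^0$ is good, no eigenvalue crosses the gap, so $X$ is good with adjusted constants. The independence of $X$ and $X^0$ gives the lemma. ∎

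### Resolvent identities

Throughout, $z$ lies in a small complex disc of fixed radius about $\rho$, and all estimates are uniform in $z$. Define
$$G=(z-XBX^\top)^{-1},\quad K=X^\top GX,\quad L=I+KB,\quad H=BL,\quad b=L^\top v,$$
$$T=v^\top Kv,\qquad W=\sqrt n\,(T-g).$$
Set $G=0$ if $X$ is not good. Then $G,K,L,H,b,T$ are bounded in norm, $v^\top b=1$ and $Hv=0$. The identities below hold w.o.p., and we suppress the resulting negligible errors in expectations.

Let $z$ be real and $X$ good. Compute the inertia of
$$\begin{pmatrix}z-XBX^\top&Xv\\ v^\top X^\top&1/\ell\end{pmatrix}$$
from each of its two Schur complements. This shows that $X\Sigma X^\top$ has $k-1+\mathbf 1\{T>1/\ell\}$ eigenvalues above $z$. Hence
$$\lambda\le z\iff W\le\sqrt n\,(1/\ell-g). \tag{2.2}$$

Let $\mathbf x_i^\top$ be row $i$ of $X$, and let a subscript $(i)$ denote deletion of this row. Define $\xi_i,\eta_i,\zeta_i,D_i$ by
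$$\xi_i=\sqrt n\,\mathbf x_i^\top b_{(i)},\qquad \eta_i=z-\tfrac1n\operatorname{tr}H_{(i)},\qquad D_i=z-\mathbf x_i^\top H_{(i)}\mathbf x_i=\eta_i-\zeta_i/\sqrt n .$$
Block inversion gives
$$G_{ii}=\frac1{D_i},\qquad K-K_{(i)}=\frac{L_{(i)}\mathbf x_i\mathbf x_i^\top L_{(i)}^\top}{D_i},\qquad K=\sum_i\frac{L_{(i)}\mathbf x_i\mathbf x_i^\top}{D_i}. \tag{2.3}$$
In particular, $c\le|D_i|\le C$ and $W-W_{(i)}=\xi_i^2/(\sqrt nD_i)$.

### Moment inequalities

Let $r$ be a vector of $O(n)$ i.i.d. standardized entries, and let $q\ge2$. Rosenthal's inequality and [3, Lemma B.26] give
$$\begin{aligned}\mathbb E|u^\top r|^q&\le C\Big(|u|^q+\mathbb E|r_1|^q\sum_\alpha|u_\alpha|^q\Big),\\ \mathbb E|r^\top Ar-\operatorname{tr}A|^q&\le C\|A\|^q\big((n\mathbb Er_1^4)^{q/2}+n\mathbb E|r_1|^{2q}\big).\end{aligned} \tag{2.4}$$
For symmetric $A'$,
$$\operatorname{Cov}(r^\top Ar,\,r^\top A'r)=2\operatorname{tr}AA'+\kappa_4\sum_\alpha A_{\alpha\alpha}A'_{\alpha\alpha}. \tag{2.5}$$
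Covariances and cumulants of complex variables are taken without conjugation. Finally, let $Y,Y_i$ be functions of $X$ such that $Y_i$ does not depend on row $i$. Burkholder's inequality gives
$$\|Y-\mathbb EY\|_q\le C\sqrt n\,\max_i\|Y-Y_i\|_q . \tag{2.6}$$

For real $z$, let $\varphi$ and $\tilde\varphi$ be the characteristic functions of $W$ when $X$ has $n$ rows and entry law $\nu_n$ and $\tilde\nu$, respectively.

## 3. High frequencies

**Proposition 5.** For every $\delta>0$, $\varphi(t)$ is negligible uniformly in $n^\delta\le|t|\le n^s$.

*Proof.* Fix an even integer $d\ge20s$, and define $\theta$ by
$$|t|\,\theta^{d/2}=\theta^{-1/4}. \tag{3.1}$$
Then $n^{-1/10}\le\theta\le n^{-c}$. Write $U\prec u$ if $|U|\le u\log^Cn$ w.o.p. The variables to which we apply this notation are polynomially bounded, so such bounds pass to moments.

**Step 1: differencing.** Choose a bounded interval $I$ that contains at least two points of the support of $\nu$ in its interior. Independently give each position of $X$ colour $j\in\{1,\dots,d\}$ with probability $\theta$ each, and no colour otherwise. Erase the colour if the entry of $\sqrt nX$ is outside $I$. Given the colours and the uncoloured entries, the coloured entries of $\sqrt nX$ are i.i.d. with the fixed nondegenerate law $\nu(\cdot\mid I)$.

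Resample the coloured entries to obtain $X'$. Let $Y=(X+X')/2$, and let $A_j$ be the colour-$j$ part of $(X-X')/2$. Applying Cauchy–Schwarz once for each colour, and then Jensen's inequality, gives
$$|\varphi(t)|^{2^d}\le\mathbb Ee^{it\sqrt n\Delta},\qquad \Delta=\sum_{\varepsilon\in\{\pm1\}^d}\varepsilon_1\cdots\varepsilon_d\,T\Big(Y+\sum_j\varepsilon_jA_j\Big). \tag{3.2}$$
Each of these $2^d$ matrices has the law of $X$, and so is good w.o.p.

Condition on $Y$, the colours, and the moduli of the entries of the $A_j$. The signs $\omega_e$ of the nonzero entries are then independent and uniform. Identify $A_j$ with its symmetric $(n+p)\times(n+p)$ dilation, and let $S_j$ be its entrywise square. By Chernoff's bound, w.o.p.
$$0\le S_j(\iota,\iota')\le \frac Cn,\qquad \sum_{\iota'}S_j(\iota,\iota')\le C\theta,\qquad \sum_iS_j(\alpha,i)S_{j+1}(i,\alpha')\ge \frac{c\theta^2}n . \tag{3.3}$$
Here $\iota,\iota'$ are arbitrary indices, $i$ runs over rows, and $\alpha\ne\alpha'$ are columns.

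The tail bound for matrix Rademacher series [15] gives $\mathbb P(\|A_j\|>u)\le2(n+p)e^{-cu^2/\theta}$, so $\|A_j\|\prec\sqrt\theta$. Hence w.o.p. $Y$ is good with constants $c_1/2$ and $2C_1$. Fix conditioning values for which this and (3.3) hold. From now on only the signs are random.

**Step 2: expansion.** Evaluate $G,H,b$ at $Y$, without the cutoff, and put
$$\mathcal G=\begin{pmatrix}G&GYB\\ BY^\top G&H\end{pmatrix},\qquad \mathbf w=\begin{pmatrix}GYv\\ b\end{pmatrix}.$$
Both are bounded. Let $\mathcal Y$ be the dilation of $Y$ and $\mathcal B=\operatorname{diag}(z^{-1}I,B)$. Then $T$ is the quadratic form of $\mathcal Y(I-\mathcal B\mathcal Y)^{-1}$ at $(0,v)$. Moreover, $\mathcal G=(I-\mathcal B\mathcal Y)^{-1}\mathcal B$ and $\mathbf w=(I-\mathcal B\mathcal Y)^{-1}(0,v)$. For small $A$, the resolvent identity therefore gives
$$T(Y+A)=T(Y)+\sum_{m\ge1}\mathbf w^\top A(\mathcal GA)^{m-1}\mathbf w .$$

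For a word $\pi=(\pi_1,\dots,\pi_m)$ in the colours, put $F_\pi=\mathbf w^\top A_{\pi_1}\mathcal G\cdots\mathcal GA_{\pi_m}\mathbf w$. The alternating sum in (3.2) keeps exactly the words in which every colour occurs an odd number of times. Truncate the series at a large fixed length. Then w.o.p., up to an error smaller than any prescribed power of $1/n$,
$$\Delta=2^d(P+\mathcal R).$$
Here $P$ is the sum of $F_\pi$ over the permutations of the colours, and $\mathcal R$ is a sum over boundedly many words of length at least $d+2$.

**Step 3: the long words are small.** Each of these $F_\pi$ has mean zero. Let $m$ be its length and $M=\max_j\|A_j\|$. Flipping a sign $\omega_e$ of colour $j$, where $e=(i,\alpha)$, changes $A_j$ by a rank-two matrix of norm $2S_j(e)^{1/2}$. The change in $F_\pi$ is a sum of boundedly many terms, in each of which $r\ge1$ occurrences of $A_j$ are replaced by this matrix.

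Let $u$ be the vector to the left of the first replacement, and $u'$ the vector to the right of the last. They do not depend on $e$.

- If $r=1$, the term is at most $CS_j(e)^{1/2}(|u_iu'_\alpha|+|u_\alpha u'_i|)$. The squares sum over $e$ to at most $Cn^{-1}M^{2(m-1)}$.
- If $r\ge2$, keep the factor $S_j(e)^{1/2}(|u_i|+|u_\alpha|)$ and bound everything else in norm. By (3.3), the squares sum to at most $C\theta n^{1-r}M^{2(m-r)}$.

Since $n\theta\ge1$, the Efron–Stein inequality gives $\mathbb EF_\pi^2\prec\theta^{m-1}/n$. By (3.1), $\|t\sqrt n\mathcal R\|_2\prec\theta^{1/4}$. Hypercontractivity [11, Ch. 9] then gives, for each fixed $q$,
$$\|t\sqrt n\,\mathcal R\|_q\le C_q\theta^{1/5}. \tag{3.4}$$

**Step 4: $\mathbb EP^2\ge c\theta^d/n$.** For each colour $j$ introduce a row variable $i_j$ and a column variable $\alpha_j$. An ordering and orientation of these $d$ pairs produces a product $U$ of two entries of $\mathbf w$ and $d-1$ entries of $\mathcal G$, in which each variable occurs once. By orthogonality of the signs,
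$$\mathbb EP^2=\sum_{U,U'}\langle U,U'\rangle,\qquad \langle U,U'\rangle=\sum_{i_1,\alpha_1,\dots,i_d,\alpha_d}UU'\prod_jS_j(i_j,\alpha_j).$$

First, $\langle U,U\rangle\le C\theta^{d-1}/n$. To see this, bound one weight $S_j$ by $C/n$, which cuts the chain in two. Sum each piece starting from its cut end, using (3.3), $\sum_{\iota'}\mathcal G_{\iota\iota'}^2\le C$ and $|\mathbf w|\le C$.

If the factors $\mathcal G$ in $U$ and $U'$ join the same pairs of variables, then $U=U'$ and the term is nonnegative. Otherwise $U=\mathcal G_{\iota\iota'}\hat U$, where the variables $\iota,\iota'$ are not joined in $U'$. They have different colours, so no weight joins them either.

Fix the other variables. Everything in the summand except $\mathcal G_{\iota\iota'}$ is then a function of $\iota$ times a function of $\iota'$. Estimate the sum over $\iota,\iota'$ using $\|\mathcal G\|\le C$. In each of the two weights that contain $\iota$ or $\iota'$, bound one square root by $Cn^{-1/2}$. Cauchy–Schwarz in the other variables now gives
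$$|\langle U,U'\rangle|\le\frac Cn\Big(\sum\hat U^2{\prod}'S_j\Big)^{1/2}\langle U',U'\rangle^{1/2},$$
where $\prod'$ omits those two weights. The bracket is at most $C\theta^{d-2}$, again by summing from the cut ends. Therefore
$$|\langle U,U'\rangle|\le Cn^{-3/2}\theta^{d-3/2}=o(\theta^d/n).$$

It remains to bound one diagonal term from below. The matrix $G$ has only $k-1$ negative eigenvalues. Hence $G\succeq z^{-1}I-E_1$ and $H=B+BY^\top GYB\succeq B-E_2$, where $E_1,E_2\succeq0$ have bounded traces. So $G_{ii}\ge c$ for all but $O(1)$ rows. By (A), $H_{\alpha\alpha}\ge c$ for at least $cn$ columns.

Take the ordering $1,\dots,d$. Keep only the paths that start and end at columns and use only these diagonal entries of $\mathcal G$. By (3.3), a double step between two distinct columns contributes at least $c\theta^2/n$. There are at least $cn$ choices for each of the $d/2-1$ inner columns. Since $|b|\ge v^\top b=1$,
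$$\langle U,U\rangle\ge c|b|^4(\theta^2/n)^{d/2}n^{d/2-1}\ge c\theta^d/n .$$

**Step 5: the coefficients of colour 1.** Write $P=\sum_ep_e\omega_e$, summing over the positions of colour 1. Let $\Pi_j$ be the expectation of $P^2$ over the signs of colours $1,\dots,j$. Thus $\Pi_1=\sum_ep_e^2$ and $\Pi_d=\mathbb EP^2$.

If the sign vector of one colour is replaced by a Euclidean unit vector, the corresponding matrix has norm at most $Cn^{-1/2}$. So, as a bilinear form in the signs of colours $1$ and $j$, the polynomial $P$ has norm at most
$$\frac Cn\prod_{l\ne1,j}\|A_l\|\prec\frac{\theta^{d/2-1}}n .$$
Hoeffding's inequality gives $\max_e|p_e|\prec\theta^{d/2-1}/n$.

Moreover, $\Pi_{j-1}$ is a positive semidefinite quadratic form in the signs of colour $j$, with trace $\Pi_j$ and norm $\prec\theta^{d-2}/n^2$. For any matrix $\mathcal A$ and a vector $\omega$ of independent signs, [13, Theorem 2.1] gives
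$$\mathbb P\big(\big||\mathcal A\omega|-\|\mathcal A\|_{HS}\big|>u\|\mathcal A\|\big)\le2e^{-cu^2}.$$
Hence $\sqrt{\Pi_{j-1}}-\sqrt{\Pi_j}\prec\theta^{d/2-1}/n$, which is $o(\sqrt{\Pi_d})$ by Step 4. The numbers $a_e=2^dt\sqrt n\,p_e$ therefore satisfy, w.o.p.,
$$\sum_ea_e^2\ge c\theta^{-1/2}\ge n^{c},\qquad \max_e|a_e|\le\theta^{-5/4}n^{-1/2}\log^Cn\le1. \tag{3.5}$$

**Step 6: conclusion.** In (3.2), replace $\exp(i2^dt\sqrt n\mathcal R)$ by its Taylor polynomial of degree $q-1$. By (3.4), the error in expectation is $O(\theta^{q/5})$.

The Taylor polynomial has bounded degree in the signs of colour 1. It has polynomially many monomials, with polynomially bounded coefficients. Fix the other signs so that (3.5) holds. For each monomial $\prod_{e\in\mathcal S}\omega_e$,
$$\Big|\mathbb E\,e^{i\sum_ea_e\omega_e}\prod_{e\in\mathcal S}\omega_e\Big|\le\prod_{e\notin\mathcal S}|\cos a_e|\le Ce^{-cn^c}.$$
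Since $q$ is arbitrary and $\theta\le n^{-c}$, the proposition follows. ∎

## 4. Cumulant bounds for bounded entries

In Sections 4, 5 and 8 the entry law is $\tilde\nu$. For random variables, $O(\cdot)$ means a bound in every $L^q$, $q<\infty$.

For small complex $\epsilon$ put $B_\epsilon=B(I-\epsilon B)^{-1}$. A subscript $\epsilon$ means that $B$ is replaced by $B_\epsilon$, with $z$ and the set of good matrices unchanged.

**Lemma 6.** For deterministic unit vectors $u,u'$ and deterministic $A$ with $\|A\|\le1$,
$$u^\top(K-R)u'=O(n^{-1/2}),\qquad \operatorname{tr}A(K-R)=O(1),\qquad \|\mathbb EK-R\|=O(n^{-1}).$$
The same bounds hold for $K_\epsilon-R_\epsilon$, uniformly in $|\epsilon|\le c$.

*Proof.* By (2.4), $\zeta_i=O(1)$, so $|\eta_i|\ge c$ w.o.p. By (2.3), $u^\top(K-K_{(i)})u'=O(n^{-1})$ and
$$\operatorname{tr}A(K-K_{(i)})=\frac{\operatorname{tr}L_{(i)}^\top AL_{(i)}}{n\eta_i}+O(n^{-1/2}).$$
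These bounds allow us to assume that $X$ has exactly $n$ rows. Together with (2.6), they prove the first two assertions with $\mathbb EK$ in place of $R$. In particular $\eta_1=\bar\eta+O(n^{-1})$, where $\bar\eta=\mathbb E\eta_1$.

Take expectations in the last identity of (2.3), using
$$D_1^{-1}=\eta_1^{-1}+n^{-1/2}\zeta_1\eta_1^{-2}+O(n^{-1}).$$
By (2.5), the middle term contributes $O(n^{-1})$ to every bilinear form. Thus $\mathbb EK\,(\bar\eta-B)=I+O(n^{-1})$ in norm.

Next, $n^{-1}\mathbb E\operatorname{tr}G=1/\bar\eta+o(1)$. At $(z,\epsilon)=(\rho,0)$ the left side is $1/\ell+o(1)$, by the Marchenko–Pastur theorem [3] and Lemma 4. It is also uniformly Lipschitz in $(z,\epsilon)$. So $\bar\eta$ lies in a small neighbourhood of $\ell$, on which $\psi$ has a Lipschitz inverse.

It follows that $\mathbb EK=(\bar\eta-B)^{-1}+O(n^{-1})$. The definition of $\bar\eta$ then gives $\psi(\bar\eta)=z+O(n^{-1})$, and so $\bar\eta=y+O(n^{-1})$. The argument is identical for $B_\epsilon$. ∎

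Call a polynomial in the entries of boundedly many $p\times p$ matrices *tame* if its degree is bounded, and if it is bounded when all its arguments have operator norm at most one. Both bounds are to be uniform in $n$. The homogeneous parts of a tame polynomial are tame, and so are their polarizations. Hence tame polynomials are bounded and Lipschitz on every fixed ball.

A *row tuple* $(\mathbf x^1,\dots,\mathbf x^r)$ is a tuple taken from a list of independent copies of $\mathbf x_1$, in a deterministic pattern with repetitions allowed.

**Lemma 7.** If $\mathcal P$ is tame and $\mathcal P(0)=0$, then for every row tuple
$$\mathcal P(\mathbf x^1\mathbf x^{1\top},\dots,\mathbf x^r\mathbf x^{r\top})=O(n^{-1}).$$

*Proof.* It suffices to treat $\mathcal P(\mathbf N)=\mathcal T(\mathbf N,\dots,\mathbf N)$, where $\mathcal T$ is a bounded $m$-linear form and $m\ge1$. Let $\mathbf N_1,\dots,\mathbf N_n$ be independent copies of the argument. For independent signs $\omega_i^l$ and any scalars $|u_i|\le1$, the usual averaging trick (compare [1]) gives
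$$\sum_iu_i\mathcal P(\mathbf N_i)=\mathbb E_\omega\mathcal T\Big(\sum_i\omega_i^1\mathbf N_i,\ \dots,\ \sum_i\omega_i^{m-1}\mathbf N_i,\ \sum_iu_i\omega_i^1\cdots\omega_i^{m-1}\mathbf N_i\Big).$$
Each component of each argument has the form $X^\top UX$, with $U$ a diagonal contraction. All moments of $\|X\|$ are bounded, because the entries of $\sqrt nX$ are bounded. Choosing the $u_i$ to be phases gives $n\,\mathbb E|\mathcal P(\mathbf N_1)|\le C$.

For polynomials of bounded degree in i.i.d. variables with a fixed finitely supported law, all $L^q$ norms are equivalent [11, Ch. 10]. This proves the lemma. ∎

Let $\gamma_j=\gamma_j(z)$ be the $j$th cumulant of $W$. It is analytic in $z$, and $\gamma_1=O(n^{-1/2})$ by Lemma 6.

**Proposition 8.** After halving the radius of the disc, $\gamma_j=O(n^{1-j/2})$ for every $j\ge2$. Put $\Xi_J(t)=\sum_{j=1}^J\gamma_j(it)^j/j!$. For real $z$, $|t|\le\sqrt n$ and all fixed $J,A$,
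$$\tilde\varphi'(t)=\Xi_J'(t)\tilde\varphi(t)+O\big(\sqrt n\,(|t|/\sqrt n)^J+n^{-A}\big). \tag{4.1}$$

*Proof.* Consider matrices $X^1=X,X^2,\dots,X^r$ whose $i$th rows form a row tuple, independently for different $i$. An *observable* is a tame polynomial in $K(X^1),\dots,K(X^r)$. We claim that for every observable $Y$ and all $J,A$ there are bounded numbers $c_m(Y)$ with
$$\mathbb E[Ye^{\vartheta nT}]=\mathbb E[e^{\vartheta nT}]\sum_{m<J}c_m(Y)\vartheta^m+O(|\vartheta|^J+n^{-A}) \tag{4.2}$$
for real $z$ and imaginary $\vartheta$ with $|\vartheta|\le1$.

We first make the row update polynomial. Let $\varpi$ be a Taylor polynomial of $1/D$ at $D=y$, of high degree. Since $D_i-y=O(n^{-1/2})$, we may replace $1/D_i$ by $\varpi(D_i)$ in (2.3), with an error smaller than any prescribed power of $1/n$. For $\mathbf N=\mathbf x_i\mathbf x_i^\top$ we have $(\mathbf NH)^j\mathbf N=(\mathbf x_i^\top H\mathbf x_i)^j\mathbf N$. So the update becomes
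$$K=K_{(i)}+L_{(i)}\,\varpi(z-\mathbf NH_{(i)})\,\mathbf NL_{(i)}^\top .$$
The increment of an observable is therefore a tame polynomial in the deleted matrices $K(X^l_{(i)})$ and the matrices $\mathbf x_i^l\mathbf x_i^{l\top}$. It vanishes when the latter do. By Lemma 7 it is $O(n^{-1})$, uniformly when the former range over any fixed ball.

We prove (4.2) by induction on $J$; the case $J=0$ is trivial. Let $Y^{[i]}$ be $Y$ with the first $i$ row tuples resampled, and let $\delta_i=n(T-T_{(i)})$. Telescope as in Chatterjee [8], and exchange tuple $i$ with its copy. This gives
$$\operatorname{Cov}(Y,e^{\vartheta nT})=\sum_i\mathbb E\big[(Y^{[i-1]}-Y^{[i]})(e^{\vartheta\delta_i}-1)e^{\vartheta nT_{(i)}}\big].$$
Expand $e^{\vartheta\delta_i}$ to degree $J$. Up to $O(|\vartheta|^{J+1}+n^{-A})$, the right side equals
$$\frac1n\sum_i\sum_{m=1}^J\frac{\vartheta^m}{m!}\mathbb E\big[Y_{i,m}e^{\vartheta nT_{(i)}}\big],\qquad Y_{i,m}=\mathbb E_i\big[n(Y^{[i-1]}-Y^{[i]})\delta_i^m\big].$$
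Here $\mathbb E_i$ integrates tuple $i$ and its copy, and we use the polynomial update.

By the previous paragraph and Hölder's inequality, $Y_{i,m}$ is again an observable, for a system with one row fewer. The induction hypothesis therefore expresses the covariance, to the required accuracy, as $\mathbb Ee^{\vartheta nT_{(1)}}$ times a polynomial in $\vartheta$ with bounded coefficients and no constant term.

In the same way, $\mathbb Ee^{\vartheta nT}=\mathbb E[e^{\vartheta\delta_1}e^{\vartheta nT_{(1)}}]$ equals $\mathbb Ee^{\vartheta nT_{(1)}}$ times a polynomial with bounded coefficients and constant term $1$, to the same accuracy. Multiplying by the truncated formal inverse of this polynomial completes the induction.

Now take $Y=T$. Let $c_m^*$ be the Taylor coefficients of $\mathbb E[Te^{\vartheta nT}]/\mathbb Ee^{\vartheta nT}$, so that
$$c_m^*=n^{(m-1)/2}\gamma_{m+1}/m!\qquad(m\ge1).$$
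Since $T$ is bounded, the Taylor remainder is $O(|n\vartheta|^J)$ for $|\vartheta|\le c/n$. Comparing with (4.2) on $|\vartheta|\le n^{-A/J}$ gives $c_m-c_m^*=O(n^{J-A/J})$ for $m<J$. As $A$ is arbitrary, this proves (4.1) and the cumulant bounds for real $z$.

The recursion builds $c_m$ from sums and products of expectations of observables. So it defines a bounded analytic function on the complex disc. The difference $c_m-c_m^*$ is $O(n^m)$ on the disc and $O(n^{J-A/J})$ on its real diameter. For large $A$, the two-constants theorem shows that it is bounded on the disc of half the radius. ∎

## 5. The first three cumulants

**Proposition 9.** Up to errors $O(n^{-1})$,
$$\gamma_1=\frac{g\mathcal M}{\sqrt n},\qquad \gamma_2=g^2\Big(V+\frac{8\chi\beta_3}{\sqrt n}\Big),\qquad \gamma_3=\frac{g^3\mathcal K}{\sqrt n}.$$

*Proof.* Drop the index $1$ from $\mathbf x_1,\xi_1,\zeta_1,\eta_1,D_1$, and write $\xi_u=\sqrt n\,\mathbf x^\top u$. Let $f$ be a fixed polynomial. Put $F_j=\mathbb Ef^{(j)}(W)$ and $f_-^{(j)}=f^{(j)}(W_{(1)})$. Since $\eta=y+O(n^{-1})$, (2.3) gives
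$$\frac{f(W)}D=\frac{f_-}\eta+\frac{g^2(\zeta f_-+\xi^2f_-')}{\sqrt n}+\frac{g^3(\zeta^2f_-+2\xi^2\zeta f_-'+\frac12\xi^4f_-'')}n+O(n^{-3/2}). \tag{5.1}$$

**Step 1: leading values.** Lemma 6 gives $u^\top(b-v)=O(n^{-1/2})$ and $H_{\alpha\alpha}=yQ_{\alpha\alpha}+O(n^{-1/2})$. The resolvent identity gives
$$\partial_\epsilon H_\epsilon=H_\epsilon^2,\qquad T_\epsilon-T=\epsilon\,(b_\epsilon^\top b-1).$$
Differentiating the equation $z=1/g_\epsilon+n^{-1}\operatorname{tr}B(I-(g_\epsilon+\epsilon)B)^{-1}$ at $\epsilon=0$ yields
$$\dot g=a-1,\qquad g\ddot g=2a(a-1)^2+2a^3\tau_3 .$$
Lemma 6 and Cauchy's formula in $\epsilon$ therefore give
$$b^\top b=a+O(n^{-1/2}),\qquad \operatorname{tr}A(H^2-ay^2Q^2)=O(1). \tag{5.2}$$

Condition on the rows other than the first. Up to $O(n^{-1/2})$, the joint cumulants in $\mathbf x$ are as follows.

- $\operatorname{cum}(\xi_v,\xi)=1$ and $\operatorname{cum}(\xi,\xi)=a$.
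- A cumulant of $j\ge3$ variables taken from $\{\xi,\xi_v\}$ equals $\beta_j$.
- $\operatorname{cum}(\xi,\zeta)=\operatorname{cum}(\xi_v,\zeta)=y\chi$.
- Cumulants of one $\zeta$ and at least two linear forms vanish, as do cumulants of two $\zeta$'s and two linear forms.

We justify the last item. With one $\zeta$, the cumulant is $n^{-1/2}$ times a sum of bounded terms $u^\top Hu'$ and $\sum_\alpha u_\alpha u'_\alpha H_{\alpha\alpha}$, where $u,u'$ are entrywise products of $b$ and $v$. With two, it is $n^{-1}$ times a combination of
$$u^\top H^2u',\qquad \sum u_\alpha u'_\alpha (H_{\alpha\alpha})^2,\qquad \sum u_\alpha u'_\alpha(H^2)_{\alpha\alpha},$$
$$\sum u_\alpha H_{\alpha\alpha}(Hu')_\alpha,\qquad \sum u_\alpha (H_{\alpha\alpha'})^2u'_{\alpha'},\qquad \sum u_\alpha u'_\alpha H_{\alpha\alpha'}H_{\alpha'\alpha'}.$$
Each of these is $O(\sqrt n)$.

**Step 2: the trace.** Put $\Theta=\operatorname{tr}G-ng$. Since $\operatorname{tr}BK=z\operatorname{tr}G-n$ and $zg=1+\tau_1$,
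$$z\Theta=\operatorname{tr}B(K-R)=y\operatorname{tr}QK-\operatorname{tr}RH .$$
Hence $\Theta=O(1)$, and
$$\operatorname{tr}QK-\tfrac1n\operatorname{tr}(RH)\operatorname{tr}G=\big(zg-\tfrac1n\operatorname{tr}RH\big)\Theta=\Theta/a+O(n^{-1}).$$
Define $\hat\zeta_i$ like $\zeta_i$, with $RH_{(i)}$ in place of $H_{(i)}$. Evaluating the left side by (2.3) gives
$$\frac\Theta a=\frac1n\sum_i\Big(\frac{\sqrt n\,\hat\zeta_i}{D_i}-\frac{\mathbf x_i^\top H_{(i)}RH_{(i)}\mathbf x_i}{D_i^2}\Big)+O(n^{-1}). \tag{5.3}$$
By (2.5) and (5.2), the conditional mean of a summand is, up to $O(n^{-1/2})$,
$$\frac{g^2}n\Big(\operatorname{tr}RH^2+\kappa_4\sum_\alpha(RH)_{\alpha\alpha}H_{\alpha\alpha}\Big)=\frac\mu a+O(n^{-1/2}). \tag{5.4}$$

Let $Y$ be symmetric in the rows. Suppose that $Y=Y_0+n^{-1/2}Y_1+O(n^{-1})$, where $Y_0,Y_1=O(1)$ and $Y_0$ does not depend on $\mathbf x$. Then (5.3) and (5.4) give
$$\mathbb E[\Theta Y]=\mu\,\mathbb EY+ag\,\mathbb E[\hat\zeta Y_1]+O(n^{-1/2}). \tag{5.5}$$
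For $Y=f(W)$ we have $Y_1=g\xi^2f'_-$. Thus, by (2.5),
$$\mathbb E[\Theta f(W)]=\mu F_0+O(n^{-1/2}). \tag{5.6}$$

**Step 3: fluctuations of $b$.** Let $u\perp v$ be deterministic and bounded, and write $v^3=(v_\alpha^3)_\alpha$. By (2.3), $\mathbb E[v^\top Ku\,f(W)]=\mathbb E[\xi\xi_uf(W)/D]$. In $\mathbf x$,
$$\mathbb E_{\mathbf x}\xi\xi_u=v^\top K_{(1)}Bu=O(n^{-1/2}),\qquad \mathbb E_{\mathbf x}\xi^3\xi_u=\kappa_4u^\top v^3+O(n^{-1/2}).$$
So (5.1) gives
$$\mathbb E[v^\top K(y-B)u\,f(W)]=n^{-1/2}g\kappa_4\,u^\top v^3\,F_1+O(n^{-1}).$$
Taking $u=Qv^3$,
$$\sqrt n\,\mathbb E[(b-v)^\top v^3f(W)]=g\kappa_4\Omega F_1+O(n^{-1/2}). \tag{5.7}$$

Also by (2.3),
$$\mathbb E\big[(T_\epsilon-\tfrac1n\operatorname{tr}G_\epsilon)f(W)\big]=\mathbb E\big[(\xi_v\xi_\epsilon-1)f(W)/D_\epsilon\big]. \tag{5.8}$$
Here $\mathbb E_{\mathbf x}\xi_v\xi_\epsilon=1$ exactly, and $\operatorname{Cov}_{\mathbf x}(\xi_v\xi_\epsilon,\xi^2)=2b_\epsilon^\top b+\beta_4+O(n^{-1/2})$. Expanding to first order gives, on a circle $|\epsilon|=c$,
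$$\sqrt n\,\mathbb E[(T_\epsilon-g_\epsilon)f(W)]=gg_\epsilon\Big(2+2\frac{g_\epsilon-g}\epsilon+\beta_4\Big)F_1+O(n^{-1/2}).$$
Cauchy's formula for the derivative at $\epsilon=0$ yields
$$\sqrt n\,\mathbb E[(b^\top b-a)f(W)]=g\big[(a-1)V+g\ddot g\big]F_1+O(n^{-1/2}). \tag{5.9}$$

**Step 4: assembly.** Insert (5.1) into (5.8) at $\epsilon=0$. We need the conditional covariances of $\xi_v\xi$ with the terms of (5.1). By (2.5) and Step 1, up to $O(n^{-1})$,
$$\operatorname{Cov}_{\mathbf x}(\xi_v\xi,\zeta)=\frac{y\kappa_4}{\sqrt n}\sum_\alpha v_\alpha^2Q_{\alpha\alpha},\qquad \operatorname{Cov}_{\mathbf x}(\xi_v\xi,\xi^2)=V+2(b^\top b-a)+3\kappa_4(b-v)^\top v^3 .$$
Here we used that deleting a row changes $b^\top b$ and $b^\top v^3$ by $O(n^{-1})$. Up to $O(n^{-1/2})$, the covariances of $\xi_v\xi$ with $\zeta^2$, $\xi^2\zeta$ and $\xi^4$ are, respectively,
$$2y^2\chi^2,\qquad 4y\chi\beta_3,\qquad \beta_6+10\beta_3^2+12a^2+(4+10a)\beta_4 .$$
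Also $\mathbb Ef'_-=F_1-n^{-1/2}agF_2+O(n^{-1})$. Together with (5.6), (5.7) and (5.9), this gives
$$\mathbb E[Wf(W)]=\frac{g\mathcal M}{\sqrt n}F_0+g^2\Big(V+\frac{8\chi\beta_3}{\sqrt n}\Big)F_1+\frac{g^3\mathcal K}{2\sqrt n}F_2+O(n^{-1}).$$
The coefficient of $F_2$ comes from the identity
$$-aV+2\big[(a-1)V+g\ddot g\big]+3\kappa_4^2\Omega+\tfrac12\big[\beta_6+10\beta_3^2+12a^2+(4+10a)\beta_4\big]=\tfrac12\mathcal K .$$
Taking $f(w)=1,w,w^2$ proves the proposition. ∎

## 6. Returning to $2s$ moments

**Proposition 10.** There are $c,C>0$ and $\delta_n\to0$ such that, for real $z$ and $t$,
$$|\varphi(t)-\tilde\varphi(t)|\le n^{1-s/2}\Big[\delta_n|t|^s(1+|t|)\,|\tilde\varphi(t)|+Cn^{-c}(1+|t|)^C\Big].$$

*Proof.* In this proof $\lesssim$ hides a factor $C(1+|t|)^C$. Replace the rows one at a time. At step $i$, let $b,H,\eta$ refer to the other rows, and put $u=n^{-1/2}(\xi_i^2,\zeta_i)$.

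Choose a smooth, compactly supported real function $\varpi$ that equals $1/D$ on the range $c\le|D|\le C$ of $D_i$. Set $h_\eta(u)=\exp(itu_1\varpi(\eta-u_2))$. Up to a negligible error,
$$\varphi(t)-\tilde\varphi(t)=\sum_i\mathbb E\big[e^{itW_{(i)}}d_i\big],\qquad d_i=(\mathbb E_{\nu_n}-\mathbb E_{\tilde\nu})h_\eta(u), \tag{6.1}$$
where the inner expectations integrate row $i$. To extract the factor $|\tilde\varphi(t)|$, we show that $d_i$ is nearly deterministic. Put
$$\bar b=\mathbb Eb,\quad \bar\eta=\mathbb E\eta,\quad \bar\xi=\sqrt n\,\mathbf x_i^\top\bar b,\quad \bar u=n^{-1/2}(\bar\xi^2,0),\quad \bar d_i=(\mathbb E_{\nu_n}-\mathbb E_{\tilde\nu})h_{\bar\eta}(\bar u).$$

By (2.3), (2.4) and (2.6), $\|b_\alpha-\bar b_\alpha\|_3+\|\eta-\bar\eta\|_2\le Cn^{-1/2}$. This uses only six moments. Hence the event
$$\mathcal E=\Big\{\sum_\alpha|b_\alpha-\bar b_\alpha|^3\le n^{-1/4},\ \ |\eta-\bar\eta|\le n^{-1/4}\Big\}$$
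has probability $1-O(n^{-1/4})$. Split $h_\eta$ into its Taylor polynomial of degree $s$ at $u=0$ and a remainder $r_\eta$.

*The remainder.* Treating $|u|\le1$ and $|u|\ge1$ separately gives
$$|r_\eta|+|\partial_\eta r_\eta|\lesssim|u|^s,\qquad |\nabla_ur_\eta|\lesssim\min(|u|^{s-1},|u|^s).$$
By (2.4), the remainders contribute $\lesssim n^{-s/2}$ to $d_i$ and to $\bar d_i$.

Let $q=s+\frac14$. Both entry laws have absolute moment of order $2q$ at most $Cn^{1/4}$. So, on $\mathcal E$, (2.4) bounds $\|\xi_i-\bar\xi\|_{2q}$ and $\|\zeta_i\|_q$ by a constant. Therefore $\sqrt n|u-\bar u|$ is bounded in $L^{s'}$, where $1/s'=1/(2q)+1/(2s)$.

Put $\gamma=1-s/s'\in(0,1)$. Then
$$|r_\eta(u)-r_{\bar\eta}(\bar u)|\lesssim(|u|+|\bar u|)^{s-1+\gamma}|u-\bar u|+|\eta-\bar\eta|\,|\bar u|^s .$$
By Hölder's inequality, on $\mathcal E$ this has expectation $\lesssim n^{-s/2-c}$.

*The polynomial.* Its nonconstant monomials are $n^{-m/2}\xi_i^{2j}\zeta_i^l$, with $j\ge1$ and $m=j+l\le s$. The expectation of $\xi_i^{2j}\zeta_i^l$ is a polynomial of bounded degree in the entry moments of orders $3,\dots,2m$. Its coefficients are bounded. Indeed, by (2.4) it is bounded over all standardized laws on $[-2,2]$, and the moment vectors of those laws contain an open set.

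By (2.1), a monomial with $m<s$ therefore contributes $\lesssim n^{-m/2}N^{2m-2s}\le n^{-s/2-2/5}$ to $d_i$. For $m=s$, up to an error $\lesssim n^{-s/2}/N$, only the $o(1)$ difference of the $2s$th moments contributes. That moment has coefficient
$$n^{-l/2}\sum_\alpha b_\alpha^{2j}(H_{\alpha\alpha})^l .$$
This is $O(n^{-1/2})$ if $l\ge1$. If $l=0$, it is bounded, and on $\mathcal E$ it equals $\sum_\alpha\bar b_\alpha^{2s}+O(n^{-1/12})$. The same analysis applies to $\bar d_i$, and the Taylor coefficients are Lipschitz in $\eta$.

Combining the two parts,
$$|d_i|+|\bar d_i|\lesssim n^{-s/2},\qquad \mathbb E|d_i-\bar d_i|\lesssim n^{-s/2-c}. \tag{6.2}$$
Telescoping the first bound, and using $\mathbb E|W-W_{(i)}|\le Cn^{-1/2}$, gives
$$|\mathbb Ee^{itW_{(i)}}-\tilde\varphi(t)|\lesssim n^{-1/2}. \tag{6.3}$$

Finally, replace $\nu_n$ by $\nu$ in $\bar d_i$. By (2.1) this costs $O(n^{-s/2-1/5})$. The Taylor terms now cancel exactly, which leaves at most
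$$Cn^{-s/2}|t|^s(1+|t|)\,(\mathbb E_\nu+\mathbb E_{\tilde\nu})\big[\bar\xi^{2s}\min(1,\bar\xi^2/\sqrt n)\big].$$
The expectation tends to zero uniformly over $|\bar b|\le C$, because the variables $\bar\xi^{2s}$ are uniformly integrable. To see this, split each entry into a bounded centred part and a centred part of small $L^{2s}$ norm, and apply (2.4). Inserting this bound, (6.2) and (6.3) into (6.1) proves the proposition. ∎

## 7. Proof of Theorems 1 and 2

Let $z$ be real. We solve (4.1), as in Tikhomirov's method [14]. By Propositions 8 and 9, $\gamma_2\ge c$, and $\operatorname{Re}\Xi_J'(t)\le-ct$ for $0\le t\le n^{1/4}$. For large $J$, variation of constants gives
$$\tilde\varphi(t)=e^{\Xi_J(t)}+O(n^{-s}),\qquad |e^{\Xi_J(t)}|\le e^{-ct^2}\qquad(|t|\le n^{1/4}). \tag{7.1}$$
Write
$$\gamma_1=n^{-1/2}e_1,\qquad \gamma_2=g^2V+n^{-1/2}e_2,\qquad \gamma_j=n^{1-j/2}e_j\quad(j\ge3).$$
The $e_j$ are bounded analytic functions of $z$. Holding them fixed, expand $e^{\Xi_J(t)}$ in powers of $n^{-1/2}$ through $n^{-(s-2)/2}$. The result is the Fourier–Stieltjes transform $\hat\Psi_z$ of a function $\Psi_z$ with
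$$\Psi_z(g\sqrt V\,w)=\Phi(w)+\phi(w)\sum_{j=1}^{s-2}n^{-j/2}q_j(w;z).$$
Each $q_j$ has degree at most $3j-1$ in $w$, with bounded analytic coefficients. For small $\delta$ and $|t|\le n^\delta$, the truncation error is $O(n^{-(s-1)/2}|t|e^{-ct^2})$.

Esseen's smoothing inequality gives, for entries of law $\nu_n$,
$$\sup_w|\mathbb P(W\le w)-\Psi_z(w)|\le C\int_{|t|\le n^s}\frac{|\varphi(t)-\hat\Psi_z(t)|}{|t|}\,dt+Cn^{-s}.$$
Split the integral into three ranges.

- On $|t|\le n^{-s}$ the integrand is $O(\sqrt n)$, because $|W|\le C\sqrt n$.
- On $n^{-s}\le|t|\le n^\delta$, Proposition 10 and (7.1) give a contribution $o(n^{1-s/2})$ if $\delta$ is small enough.
- On $n^\delta\le|t|\le n^s$, the contribution is negligible by Proposition 5.

By (2.1) and (2.2), uniformly for real $z$ near $\rho$,
$$\mathbb P(\lambda\le z)=\Phi(w)+\phi(w)\sum_{j=1}^{s-2}n^{-j/2}q_j(w;z)+o(n^{1-s/2}),\qquad w=\frac{\sqrt n\,(y-\ell)}{\ell\sqrt{V(y)}} . \tag{7.2}$$

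Set $z=\rho+\varsigma x/\sqrt n$ with $|x|\le\log n$. Then $w=x\,h(x/\sqrt n)$, where $h$ is bounded and analytic near $0$ and $h(0)=1$. Taylor expansion of (7.2) in $n^{-1/2}$ defines the $P_j$, with remainder $O(n^{-(s-1)/2}\log^Cn)$. Each additional power of $n^{-1/2}$ raises the degree by at most three. The range $|x|>\log n$ follows from monotonicity of the distribution function. The $P_j$ were constructed from $\tilde\nu$, so they depend on $\nu$ only through its first $2s$ moments. This proves Theorem 1.

By Proposition 9, up to $O(n^{-1/2})$ in the coefficients,
$$q_1(w;\rho)=\frac{\mathcal K}{6V^{3/2}}(1-w^2)-\frac{\mathcal M}{\sqrt V}-\frac{4\chi\beta_3}Vw .$$
The discrepancy can be absorbed into $P_2$, or into the error if $s=3$. Using $\psi''=2(\tau_2+\tau_3)/y$ and $dV/dy=-2a^2\psi''$, we find
$$w=x-\frac{a(\tau_2+\tau_3)\beta_4}{\sqrt{nV}}\,x^2+O(|x|^3/n).$$
This proves Theorem 2. ∎

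## 8. Proof of Theorem 3

For Gaussian data we may diagonalize $\Sigma$, so assume that $v$ is a coordinate vector. Take $s=4$. By (7.2), it suffices to prove that, up to $O(n^{-3/2})$,
$$\gamma_1=\frac\mu{\sqrt n},\qquad \gamma_2=g^2V+\frac{\mathcal N}n,\qquad \gamma_3=\frac{g^3\mathcal K}{\sqrt n},\qquad \gamma_4=\frac{\mathcal L}n . \tag{8.1}$$
Indeed, the formula in Theorem 3 is the classical two-term Edgeworth expansion with these cumulants, and it differs from (7.2) by $o(n^{-1})$.

Since $Bv=0$, the column $r=\sqrt nXv$ is independent of $XBX^\top$. With negligible error we may define goodness using the other columns only. Then $T=r^\top Gr/n$, with $r$ independent of $G$.

The $j$th cumulant of a quadratic form in $r$ is a sum over the partitions of its $2j$ indices that have no singletons and connect the $j$ matrix factors. For $j=3$ and symmetric $A$, it equals
$$8\operatorname{tr}A^3+12\kappa_4\sum_iA_{ii}(A^2)_{ii}+\kappa_6\sum_iA_{ii}^3+\kappa_3^2\sum_{i,j}\big(6A_{ii}A_{ij}A_{jj}+4A_{ij}^3\big). \tag{8.2}$$
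This is $O(n\|A\|^3)$.

**Mean and variance of $\Theta$.** Take expectations in (5.3), expanding $1/D$ one order further. The extra term is $n^{-1/2}g^3\mathbb E[\hat\zeta\zeta^2]$, which is $O(n^{-1})$ by polarization of (8.2). The other conditional errors are also $O(n^{-1})$. By (5.2), and by the fluctuation and bias bounds of Lemma 6, the left side of (5.4) has mean $\mu/a+O(n^{-1})$. Hence
$$\mathbb E\Theta=\mu+O(n^{-1}).$$

The Schur determinant formula gives
$$\operatorname{tr}G-\operatorname{tr}G_{(1)}=\partial_z\log D=\partial_z\log y-n^{-1/2}\partial_z(g\zeta)+O(n^{-1}).$$
So we may apply (5.5) with $Y=\Theta$ and $Y_1=-\partial_z(g\zeta)$. Use (2.5), the symmetry identity $2\operatorname{tr}[R\,gH\,\partial_z(gH)]=\operatorname{tr}[R\,\partial_z(g^2H^2)]$, and the $z$-derivative of (5.2). This gives
$$\operatorname{Var}\Theta=-\frac an\Big(\operatorname{tr}[R\,\partial_z(aQ^2)]+\kappa_4\sum_\alpha(RQ)_{\alpha\alpha}\,\partial_zQ_{\alpha\alpha}\Big)+O(n^{-1/2}).$$
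The main term equals $\mathcal V$, because $\partial_zQ=-aRQ$, $RQ=g(Q+Q^2)$ and $\partial_za=-2ga^3(\tau_2+\tau_3)$.

**Entries of $G$.** We have $G_{11}=g+n^{-1/2}g^2\zeta+O(n^{-1})$. Let $H_*$ be $H$ with the first two rows deleted. The top $2\times2$ block of $G$ is the inverse of
$$\begin{pmatrix}d_1&-h\\-h&d_2\end{pmatrix},\qquad d_i=z-\mathbf x_i^\top H_*\mathbf x_i,\quad h=\mathbf x_1^\top H_*\mathbf x_2=O(n^{-1/2}).$$
Thus $G_{12}=O(n^{-1/2})$. Each of $G_{12}$, $G_{12}^3$ and $G_{11}G_{12}G_{22}$ has the form $c\,h(d_1d_2)^{-m}+c'h^3+O(n^{-2})$, with bounded deterministic $c,c'$.

Given $H_*$, we have $\mathbb Eh^3=\kappa_3^2n^{-3}\sum_{\alpha,\alpha'}(H_*)_{\alpha\alpha'}^3=O(n^{-2})$. Bessel's inequality gives $|\mathbb E[\mathbf x_1d_1^{-m}]|=O(n^{-1})$, so $\mathbb E[h(d_1d_2)^{-m}]=O(n^{-2})$. Therefore
$$\mathbb EG_{12},\quad \mathbb EG_{12}^3,\quad \mathbb E[G_{11}G_{12}G_{22}]\quad\text{are all }O(n^{-2}). \tag{8.3}$$

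By block inversion, deleting a row changes $n^{-1}\mathbf 1^\top G\mathbf 1$ by $O(n^{-1})$. So (2.6) and (8.3) give $n^{-1}\mathbf 1^\top G\mathbf 1=g+O(n^{-1/2})$. Differentiating in $z$ shows that, up to $O(n^{-1/2})$,
$$(G^m)_{ij}=g_m\delta_{ij},\qquad n^{-1}\mathbf 1^\top G^m\mathbf 1=g_m . \tag{8.4}$$

**Conditional cumulants.** Let $C_j$ be the $j$th cumulant of $W$ given $G$. Then $C_1=\Theta/\sqrt n$, and by (2.5),
$$C_2=g^2V+\frac1n\Big(-2\partial_z\Theta+2\kappa_4g\Theta+\kappa_4\sum_i(G_{ii}-g)^2\Big).$$
Also
$$g^2\mathbb E\zeta^2=2a\tau_2+\frac{\kappa_4}n\sum_\alpha (Q_{\alpha\alpha})^2+O(n^{-1/2}).$$
So $\gamma_1=\mathbb EC_1$ and $\gamma_2=\mathbb EC_2+\operatorname{Var}C_1$ are as in (8.1).

By (8.2)–(8.4), $C_3-\mathbb EC_3=O(n^{-1})$ and
$$\sqrt n\,\mathbb EC_3=8g_3+12\kappa_4gg_2+(\kappa_6+10\kappa_3^2)g^3+O(n^{-1}).$$
The main term is $g^3\mathcal K$, because $g_2=ag^2$, $g_3=a^3(1+\tau_3)g^3$ and $\Omega=0$.

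For $C_4$, sum out the blocks of size two, which produces powers of $G$. At most two summation indices remain, and we evaluate the sums by (8.4). The table lists the connected partitions and their sums divided by $n$, up to $O(n^{-1/2})$.

| Block sizes | Number of partitions | Value |
|---|---|---|
| $2,2,2,2$ | $48$ | $g_4$ |
| $4,2,2$ | $96$ and $48$ | $gg_3$ and $g_2^2$ |
| $6,2$ | $24$ | $g^2g_2$ |
| $3,3,2$ | $240$ | $g^2g_2$ |
| $4,4$ | $24$ and $8$ | $g^2g_2$ and $g^4$ |
| $5,3$ | $56$ | $g^4$ |
| $8$ | $1$ | $g^4$ |

When two remaining indices are joined by one matrix factor, we used the second formula in (8.4). When they are joined by three or more, the off-diagonal terms total $O(\sqrt n)$. Exactly two joining factors occur only in the $24$ sums $\sum_{i,j}G_{ii}G_{ij}^2G_{jj}$ of type $4,4$, each of which equals $g^2\operatorname{tr}G^2+O(\sqrt n)$. Thus $nC_4=\mathcal L+O(n^{-1/2})$.

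Finally, $C_1=O(n^{-1/2})$, while $C_2$ and $C_3$ fluctuate by $O(n^{-1})$. The law of total cumulance gives $\gamma_j=\mathbb EC_j+O(n^{-3/2})$ for $j=3,4$. This proves (8.1), and hence Theorem 3. ∎
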